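\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cN}{\mathcal{N}}

\title{Asymptotics of Entropy Rate of Hidden Markov Chains beyond Weak Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Han--Marcus asymptotic formula for the entropy rate of a hidden Markov chain from weak Black Holes to all analytic families whose limit satisfies a condition of Kaijser type on its zero pattern. The expansion holds below an explicit exponent, which cannot be increased in general. At a weak Black Hole we reduce the required block length from $6k+6$ to the optimal $2k+2$, and we show that the series can diverge. Applications include channels with Markov state and inputs with sofic constraints.
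\end{abstract}

\section{Introduction}

Let $Y$ be a stationary Markov chain on $\{1,\dots,B\}$, $B\ge2$, with transition probability matrix $\Delta$, and let $\Phi$ map the states to a finite alphabet $\mathcal A$. The process $Z=\Phi(Y)$ is a \emph{hidden Markov chain}. Its entropy rate, in natural logarithms, is
$$
H(Z)=\lim_{n\to\infty}H_n(Z),\qquad H_n(Z):=H(Z_{n+1}|Z_1^n).
$$
Blackwell~\cite{bl} wrote $H(Z)$ as an integral against a measure that can seldom be found explicitly. Much later work therefore lets $\Delta$ depend on a small parameter $\eps$ and expands $H(Z)$ at $\eps=0$.

For a positive Markov input to a binary symmetric channel, the first order term was found in~\cite{jss} and higher terms in~\cite{zu}. Han and Marcus proved analyticity under positivity assumptions~\cite{hm06} and computed the Taylor coefficients at ``Black Holes''~\cite{hm07}. A forbidden input word produces a term $\eps\log\eps$; see~\cite{ow,hm09}. Our starting point is the main theorem of~\cite{hm08}. For a symbol $a$, let $\Delta_a$ be $\Delta$ with the columns outside $\Phi^{-1}(a)$ set to zero. The matrix $\Delta(0)$ is a \emph{weak Black Hole} if every $\Delta_a(0)$ has rank at most one. In that case, by~\cite{hm08}, for every $k\ge 0$,
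\begin{equation}\label{HM}
H(Z)=H(Z)|_{\eps=0}+\sum_{j=1}^{k+1}f_j\eps^j\log\eps+\sum_{j=1}^kg_j\eps^j+O(\eps^{k+1}),
\end{equation}
and the coefficients can be read from $H_{6k+6}(Z)$. The strongest later result known to us is in~\cite{hm12}. It concerns a subclass of weak Black Holes, given by Markov inputs on a mixing finite-type constraint and memoryless channels. There $H(Z)=F(\eps)\log\eps+G(\eps)$ with $F$ analytic and $G$ infinitely differentiable.

We remove the rank assumption. In its place we ask only that from each state the limiting chain can emit some word whose matrix has rectangular support. For irreducible chains this is the condition Kaijser~\cite{ka} used to study the filtering process. We attach to $\Delta(0)$ an exponent $\kappa\in(1,\infty]$ and prove the following.
\begin{enumerate}
\item $H(Z)=F(\eps)\log\eps+G(\eps)$, where $F$ is analytic and $G$ is $C^k$ up to $\eps=0$ for each integer $k<\kappa$. Formula (\ref{HM}) holds whenever $k+1<\kappa$. We have $\kappa=\infty$ for weak Black Holes, and also for Gilbert--Elliott channels with Markov state and maxentropic sofic inputs.
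\item The exponent is sharp: for each non-integer $\kappa>1$ there is a family whose entropy rate has a term of exact order $\eps^\kappa$.
\item At a weak Black Hole, $H_{2k+2}(Z)$ already gives (\ref{HM}), and $2k+2$ is optimal.
\item At a weak Black Hole $|g_k|\le C^{k^2}$, and growth of this kind occurs. So $G$ need not be analytic.
\end{enumerate}

Expansions that stop at a non-integer exponent are known for Lyapunov exponents of certain i.i.d.\ $2\times2$ matrices, through the work of Derrida and Hilhorst~\cite{dh} and Havret~\cite{ha}. Failure of analyticity for chains with an unambiguous symbol, like those in our last examples, was studied in~\cite{hm06}. Exponential convergence of $H_n(Z)$ for a single chain under a merging condition is due to Travers~\cite{tr}; we need a bound uniform in $\eps$.

Section~\ref{II} proves the two theorems (Theorems~\ref{main} and~\ref{wbh}). Section~\ref{III} applies them to channels and contains the examples showing sharpness.

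\section{Asymptotic Formula up to a Critical Exponent}\label{II}

For a word $w=w_1\cdots w_n$ put $\Delta_w=\Delta_{w_1}\cdots\Delta_{w_n}$ and $T_w=\Delta_w(0)$. The empty word has the identity matrix. Call $w$ \emph{rectangular} if the set of nonzero entries of $T_w$ is a product $I\times J$, possibly empty. A word with a rectangular subword is rectangular. Let $\cN$ be the set of words that are not rectangular; it contains the empty word.

\begin{de}\label{adm}
The family of stochastic matrices $\Delta(\eps)$, $\eps\ge0$, is \emph{admissible} if
\begin{enumerate}
\item its entries are analytic at $\eps=0$;
\item it is irreducible for $\eps>0$;
\item for each state $i$ there is a rectangular word $u$ with $(T_u\mathbf 1)_i>0$.
\end{enumerate}
\end{de}

When $T_w\ne0$, let $M(w)$ be the sum of its entries and $m(w)$ its least nonzero entry. For $s\ge1$ put
$$
\omega_s(w)=M(w)\left(\frac{M(w)}{m(w)}\right)^{s-1},
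$$
with $M(w)=\omega_s(w)=0$ when $T_w=0$. Note that $\sum_{|w|=n}M(w)=B$ and that $\omega_s(w)$ is nondecreasing in $s$.

\begin{de}
The \emph{critical exponent} of an admissible family is
$$
\kappa=\sup\Big\{s\ge1:\ \sum_{w\in\cN}\omega_s(w)<\infty\Big\}.
$$
\end{de}

It depends only on $\Delta(0)$ and $\Phi$. At a weak Black Hole every nonempty word is rectangular, so condition 3 holds and $\kappa=\infty$.

From now on $\Delta(\eps)$ is admissible and $0<\eps\le\eps_0$, with $\eps_0$ small. Positive constants $C,c$ may change from line to line. They may depend on the family and on $s$, but not on $n$, $w$ or $\eps$. Extending words to the right, we fix $N$ such that the words $u$ in condition 3 all have length $N$.

The entries of the stationary vector $\pi(\eps)$ are bounded quotients of analytic functions, so they extend analytically to $0$, as observed in~\cite{hm08}. At $\eps=0$ the chain is started from $\pi(0)$. A \emph{path} is a sequence of states $\gamma=(y_0,\dots,y_n)$ whose probability $p(\gamma)=\pi_{y_0}\prod_t\Delta(y_{t-1},y_t)$ is not identically zero. Its label is $\Phi(y_1)\cdots\Phi(y_n)$. Factoring each entry, we get
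\begin{equation}\label{path}
p(\gamma)=\ell(\gamma)\,\eps^{d(\gamma)}u_\gamma(\eps),\qquad |\log u_\gamma(\eps)|\le Cn|\eps|,
\end{equation}
for complex $|\eps|\le\eps_0$. Here $c^{n}\le\ell(\gamma)\le C^n$, and $d(\gamma)\le Cn$ is the order of vanishing $\ord p(\gamma)$. A \emph{defect} of $\gamma$ is a time $t$ such that $\Delta(y_{t-1},y_t)$ vanishes at $\eps=0$. There are at most $d(\gamma)$ defects.

The probability $p(w)$ of a word is the sum of $p(\gamma)$ over the paths labeled $w$, and its order $d(w)$ is the least $d(\gamma)$ among them. Words with no path are left out of all sums. With $\phi(x)=-x\log x$, put
$$
S_n=H(Z_1^n)=\sum_{|w|=n}\phi(p(w)),\qquad O_n=\sum_{|w|=n}d(w)p(w).
$$
Then $S_n+O_n\log\eps$ is analytic at $0$. Hence
$$
H_n(Z)=S_{n+1}-S_n=F_n(\eps)\log\eps+G_n(\eps),\qquad F_n=O_n-O_{n+1},
$$
with $F_n,G_n$ analytic at $0$ and $F_n(0)=0$. For any function $U\log\eps+V$ with $U,V$ analytic at $0$, the notation $[\,\cdot\,]_k$ means that $U$ and $V$ are replaced by their Taylor polynomials of degree $k$.

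We first bound the error of $H_n(Z)$. For a matrix $X$, let $\delta(X)$ be the sum of the absolute values of its $2\times2$ minors, and put
$$
\Lambda_n(\eps)=\sum_{|w|=n}\delta(\Delta_w(\eps))^{1/2}.
$$
The Cauchy--Binet formula gives $\delta(XX')\le\delta(X)\delta(X')$, so $\Lambda_{n+n'}\le\Lambda_n\Lambda_{n'}$. A similar sum of exterior squares is used for quantum trajectories in~\cite{bfpp}.

\begin{lem}\label{gap}
For all $n\ge1$, we have $0\le H_n(Z)-H(Z)\le C\Lambda_n(\eps)$.
\end{lem}

\begin{proof}
The Birch bounds~\cite{bi} state that $H(Z_{n+1}|Z_1^n,Y_0)\le H(Z)\le H_n(Z)$. So, by data processing,
$$
0\le H_n(Z)-H(Z)\le I(Y_0;Z_{n+1}|Z_1^n)\le I(Y_0;Y_n|Z_1^n).
$$
Given $Z_1^n=w$, the pair $(Y_0,Y_n)$ has law $P(i,j)=\pi_i\Delta_w(i,j)/p(w)$. Its marginals $P_1,P_2$ satisfy
$$
|P(i,j)-P_1(i)P_2(j)|=\Big|\sum_{i',j'}\big(P(i,j)P(i',j')-P(i,j')P(i',j)\big)\Big|\le\frac{\delta(\Delta_w)}{p(w)^2}.
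$$
The mutual information of $P$ is $\sum_{i,j}\big(\phi(P_1(i)P_2(j))-\phi(P(i,j))\big)$, and $\phi$ is H\"older of exponent $1/2$ on $[0,1]$. So this information is at most $C\delta(\Delta_w)^{1/2}/p(w)$. Multiply by $p(w)$ and sum.
\end{proof}

\begin{lem}\label{decay}
There is $\rho\in(0,1)$ such that
$$
\sum_{w\in\cN,\ |w|=n}M(w)\le C\rho^n,\qquad 0\le H_n(Z)-H(Z)\le C\rho^n,
$$
uniformly in $\eps$. Moreover $\kappa>1$.
\end{lem}

\begin{proof}
We use a variant of Birkhoff's contraction coefficient~\cite{se}. For $X\ge0$, let $\beta(X)\in[0,1]$ be the least number such that $|\det X_{IJ}|\le\beta(X)\per X_{IJ}$ for every $2\times2$ submatrix $X_{IJ}$, where $\per$ is the permanent. Then $\beta(X)<1$ exactly when the support of $X$ is a product set. Summing over two-element sets $K$, we have
$$
\det(XX')_{IJ}=\sum_K\det X_{IK}\det X'_{KJ},\qquad \per(XX')_{IJ}\ge\sum_K\per X_{IK}\per X'_{KJ}.
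$$
Hence $\beta(XX')\le\beta(X)\beta(X')$. It follows that
$$
b_n=\max_i\sum_{|w|=n}\beta(T_w)^{1/2}(T_w\mathbf 1)_i
$$
is submultiplicative. We have $b_n\le1$, and $b_N<1$ by condition 3, so $b_n$ decays exponentially. Since $\beta(T_w)=1$ on $\cN$, this proves the first bound.

Next, $\delta(T_w)\le\beta(T_w)M(w)^2$, so $\Lambda_n(0)\le Bb_n$. Choose $n_1$ with $\Lambda_{n_1}(0)<1/2$. By continuity $\Lambda_{n_1}(\eps)\le1/2$ for small $\eps$. Submultiplicativity and Lemma~\ref{gap} give the second bound.

Finally $M(w)/m(w)\le BC^{|w|}$. With the first bound, this makes $\sum_{\cN}\omega_s$ finite for $s$ close to $1$.
\end{proof}

The next lemma passes from $\cN$ to all words.

\begin{lem}\label{moment}
If $1\le s<\kappa$, then $\sum_{|w|=n}\omega_s(w)\le C$ for all $n\ge0$.
\end{lem}

\begin{proof}
If $T_{uv}\neq0$, then $M(uv)\le M(u)M(v)$ and $m(uv)\ge m(u)m(v)$. So $\omega_s(uv)\le\omega_s(u)\omega_s(v)$ always. Let $\mathcal U$ and $\mathcal V$ be the sets of rectangular words in $\cN\mathcal A$ and $\mathcal A\cN$, respectively. Then $\omega_s$ is summable over each of $\cN$, $\mathcal U$, $\mathcal V$ and $\mathcal U\cN$.

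Take a word outside $\cN\cup\mathcal U\cN$. Remove its shortest rectangular prefix, and then the shortest rectangular suffix of what remains. This writes it as $uxv$ with $u\in\mathcal U$ and $v\in\mathcal V$. Suppose $T_{uxv}\ne0$, and let $T_u$ and $T_v$ have supports $I\times J$ and $I'\times J'$. Let $\sigma\le M(x)$ be the sum of the entries of $T_x$ over $J\times I'$. Then
$$
M(uxv)\le M(u)\,\sigma\,M(v),\qquad m(uxv)\ge m(u)\,\sigma\,m(v).
$$
Therefore $\omega_s(uxv)\le\omega_s(u)M(x)\omega_s(v)$. For fixed $u,v,n$, the sum of $M(x)$ is $B$. Now sum over $u$ and $v$.
\end{proof}

The main estimate says that the Taylor remainder of the block entropy grows only polynomially with the block length.

\begin{lem}\label{block}
Let $s\in(1,\kappa)$ be a non-integer and $k=\lfloor s\rfloor$. For all large $n$ and $0<\eps\le1/n$,
$$
|S_n-[S_n]_k|\le Cn^C\eps^s\log(1/\eps).
$$
\end{lem}

\begin{proof}
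Put $L=n\log(1/\eps)$. By (\ref{path}), for $\eps\le1/n$ the quantities $p(\gamma)$ and $\ell(\gamma)\eps^{d(\gamma)}$ agree up to a bounded factor, and $\log(1/p(\gamma))\le CL$. Taking $\eps=1/n$ and summing over paths of length $n$ gives
\begin{equation}\label{total}
\sum_\gamma\ell(\gamma)n^{-d(\gamma)}\le C.
\end{equation}

\emph{1. Discarding paths of high order.} Let $\bar p(w)$ be the sum of $p(\gamma)$ over the paths labeled $w$ with $d(\gamma)\le k$. By (\ref{total}), $\sum_w(p(w)-\bar p(w))\le C(n\eps)^{k+1}$. For $0\le x\le y\le1$ we have $|\phi(y)-\phi(x)|\le(y-x)(1+\log(1/y))$. Thus
$$
\sum_w|\phi(p(w))-\phi(\bar p(w))|\le CL(n\eps)^{k+1}.
$$
In particular $[\phi(p(w))]_k=[\phi(\bar p(w))]_k$ for each $w$. It remains to treat $\phi(\bar p(w))$ for words with $d(w)\le k$.

\emph{2. A single word.} Fix such a word and write $d=d(w)$. Let $A_j$ be the sum of $\ell(\gamma)$ over the paths labeled $w$ of order $j$, and put $A_*=\sum_{j\le k}A_j$. Let $R\ge1$ be the least number with $A_j\le A_dR^{j-d}$ for $d\le j\le k$. Write $\bar p(w)=A_d\eps^dq(\eps)$, and put $r=c_0/(nR)$. If the constant $c_0$ is small, (\ref{path}) gives $|q-1|\le1/2$ on the complex disc $|\eps|\le r$. We have
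$$
\phi(\bar p(w))=-A_d\eps^d\big((d\log\eps+\log A_d)\,q+q\log q\big),\qquad|\log A_d|\le Cn.
$$
By Cauchy's estimate, the $j$-th Taylor coefficients of $q$ and $q\log q$ are at most $Cr^{-j}$ in modulus. We claim that
\begin{equation}\label{oneword}
\big|\phi(\bar p(w))-[\phi(\bar p(w))]_k\big|\le CLA_d\,\eps^d(\eps/r)^{s-d}.
\end{equation}
If $\eps\le r/2$, the Taylor remainders give this bound with exponent $k+1-d$ in place of $s-d$, which suffices. If $\eps>r/2$, we bound the two terms separately. The truncation is at most $CLA_d\eps^d(\eps/r)^{k-d}$ in modulus. So is $\phi(\bar p(w))$, because $\log(1/\bar p(w))\le CL$ and $\bar p(w)\le CA_d\eps^d\sum_{j=d}^k(R\eps)^{j-d}$. This proves (\ref{oneword}).

The right side of (\ref{oneword}) is at most $CLn^s\eps^sA_dR^{s-d}$. Moreover
\begin{equation}\label{ratio}
A_dR^{s-d}\le A_*^s/A_d^{s-1}.
\end{equation}
This is clear if $R=1$. Otherwise $R^{j-d}=A_j/A_d$ for some $j$ with $d<j\le k$. Since $s-j\le s-1\le(j-d)(s-1)$, we get $A_dR^{s-d}=A_jR^{s-j}\le A_j(A_j/A_d)^{s-1}$.

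\emph{3. Summing over words.} There are at most $(n+1)^k$ subsets of $\{1,\dots,n\}$ of size at most $k$. So for some such set $E$, the paths with defect set $E$ contribute at least $A_*/(n+1)^k$ to $A_*$. Let $\gamma'$ be a path labeled $w$ of order $d$, with defect set $E'$. Cut $w$ at the positions in $E\cup E'$:
$$
w=v_0a_1v_1\cdots a_hv_h,\qquad h\le2k,
$$
where the $a_i$ are symbols and the $v_i$ may be empty. Paths with defect set $E$ have no defect inside any $v_i$. Hence
$$
A_*\le Cn^k\prod_iM(v_i).
$$
The path $\gamma'$ has no defect inside any $v_i$ either. Keep its states at both ends of each $v_i$, and fill in the $v_i$ in all possible ways without defects. All the resulting paths have order $d$, so
$$
A_d\ge c\prod_im(v_i).
$$
Thus $A_*^s/A_d^{s-1}\le Cn^{ks}\prod_i\omega_s(v_i)$. Sum over the at most $(n+1)^{2k}$ sets of cut positions, over the symbols $a_i$, and over the words $v_i$. By Lemma~\ref{moment}, the sum of $A_*^s/A_d^{s-1}$ over $w$ is at most $Cn^{ks+2k}$. Together with step 1, (\ref{oneword}) and (\ref{ratio}), this proves the lemma.
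\end{proof}

The coefficient of $\log\eps$ behaves well even when $\kappa$ is finite.

\begin{lem}\label{logpart}
The functions $F_n$ converge uniformly on a complex disc about $0$.
\end{lem}

\begin{proof}
By stationarity, summing over symbols $a,b$ and words $w$ of length $n$,
$$
F_n-F_{n+1}=\sum_{a,w,b}p(awb)D(a,w,b),
$$
where $D(a,w,b)=d(awb)+d(w)-d(aw)-d(wb)$ and $|D|\le Cn$. Divide $w$ into $\lfloor n/N\rfloor$ blocks of length $N$ and a remainder. Let $\nu(w)$ be the number of rectangular blocks.

We claim that $D=0$ if $\nu(w)>2d(awb)$. Take paths of least order for $awb$ and for $w$. Together they have at most $2d(awb)$ defects, so in some rectangular block neither has a defect. By rectangularity, the entry state of each path in that block can be joined to the exit state of the other, with the same label and no defect. This gives paths for $aw$ and $wb$ with the same total order, so $D\ge0$. Starting instead with paths of least order for $aw$ and $wb$ gives $D\le0$.

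Consequently, if $D\neq0$, every path $\gamma$ labeled $awb$ has $4^{d(\gamma)}2^{-\nu(w)}\ge1$. Define
$$
\hat\Delta(i,j)=4^{\ord\Delta(i,j)}\max_{|\eps|\le r}|\Delta(i,j)(\eps)|,
$$
with identically zero entries left as zero. Then $\hat\Delta\to\Delta(0)$ as $r\to0$. By condition 3, all row sums of $\sum_{|u|=N}2^{-\nu(u)}T_u$ are less than $1$. So for small $r$, all row sums of $\sum_{|u|=N}2^{-\nu(u)}\hat\Delta_u$ are at most some $\theta<1$. For $|\eps|\le r$ we conclude that
$$
|F_n-F_{n+1}|\le Cn\sum_{\gamma}|p(\gamma)|\,4^{d(\gamma)}2^{-\nu(w)}\le Cn\theta^{n/N},
$$
where $\gamma$ runs over paths of length $n+2$ and $awb$ is its label. This is summable.
\end{proof}

To differentiate the expansion we use the Landau--Kolmogorov inequality. In the supremum norm on an interval of length one,
\begin{equation}\label{LK}
\|f^{(i)}\|\le C_J\|f\|^{1-i/J}\big(\|f\|+\|f^{(J)}\|\big)^{i/J},\qquad 0<i<J.
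\end{equation}

\begin{lem}\label{smooth}
As a function of $\tau=\log\eps\in(-\infty,\log\eps_0]$, the entropy rate $H(Z)$ is infinitely differentiable, and each of its derivatives is bounded.
\end{lem}

\begin{proof}
Shrink $\eps_0$ if necessary. By (\ref{path}), moving $\tau$ by a complex amount of modulus at most $c/n$ multiplies each $p(\gamma)$ by a factor within $1/2$ of $1$. The same then holds for each $p(w)$, since the $p(\gamma)$ are positive for real $\tau$. So $S_n$ is analytic on this disc and bounded there by $C(S_n(\tau)+1)\le Cn$. By Cauchy's estimate, the $J$-th derivative of $H_n(Z)$ in $\tau$ is at most $C_Jn^{J+1}$ in modulus. Also $|H_{n+1}(Z)-H_n(Z)|\le C\rho^n$ by Lemma~\ref{decay}. By (\ref{LK}) with $J=2i$, the $i$-th derivative of this difference is at most $C_in^{i+1}\rho^{n/2}$ in modulus. Sum over $n$.
\end{proof}

\begin{thm}\label{main}
Let $\Delta(\eps)$ be admissible, with critical exponent $\kappa$. Then $\kappa>1$, and for small $\eps>0$,
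$$
H(Z)=F(\eps)\log\eps+G(\eps),
$$
where $F(\eps)=\sum_{j\ge1}f_j\eps^j$ is a convergent power series and $G$ is infinitely differentiable for $\eps>0$. There are numbers $g_j$, $0\le j<\kappa$, with $g_0=H(Z)|_{\eps=0}$, such that for every real $s\in[1,\kappa)$ and every integer $i\ge0$,
\begin{equation}\label{expansion}
\frac{d^i}{d\eps^i}\Big(G(\eps)-\sum_{0\le j\le s}g_j\eps^j\Big)=o(\eps^{s-i})\qquad(\eps\to0).
\end{equation}
In particular, $G$ is $C^k$ on $[0,\eps_0]$ for each integer $k<\kappa$, and (\ref{HM}) holds whenever $k+1<\kappa$. The numbers $f_j$ and $g_j$ are the limits of the corresponding coefficients of $H_n(Z)$, and the convergence is exponentially fast.
\end{thm}

\begin{proof}
Let $F=\lim F_n$, as in Lemma~\ref{logpart}, and put $G=H(Z)-F\log\eps$. We compare approximations at successive scales, in the manner of Campanato~\cite{ca}.

Fix a non-integer $s\in(1,\kappa)$, and put $k=\lfloor s\rfloor$, $P_n=[H_n(Z)]_k$ and $\eta_n=\rho^{n/s}$. By Lemmas~\ref{decay} and~\ref{block}, for large $n$,
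\begin{equation}\label{scale}
|H(Z)-P_n|+|H(Z)-P_{n+1}|\le Cn^C\eta_n^s\qquad(0<\eps\le\eta_n).
\end{equation}
Write $P_{n+1}-P_n=\sum_{j\le k}(\alpha_j\log\eps+\alpha'_j)\eps^j$, and substitute $\eps=\eta_nx$ with $x\in[1/2,1]$. The functions $x^j$ and $x^j\log x$, $0\le j\le k$, are linearly independent on this interval. So (\ref{scale}) bounds both $|\alpha_j|\eta_n^j$ and $|\alpha_j'+\alpha_j\log\eta_n|\eta_n^j$ by $Cn^C\eta_n^s$. Since $|\log\eta_n|\le Cn$,
$$
|\alpha_j|+|\alpha'_j|\le Cn^C\eta_n^{s-j}.
$$
As $j<s$, the coefficients of $P_n$ converge exponentially fast. Call the limit $P=\sum_{j\le k}(f_j\log\eps+g_j)\eps^j$. Its coefficients do not depend on $s$, the $f_j$ are the Taylor coefficients of $F$, and $g_0=\lim G_n(0)=H(Z)|_{\eps=0}$.

Summing the last bound from $n$ onward gives $|P-P_n|\le Cn^C\eta_n^s$ for $\eta_{n+1}\le\eps\le\eta_n$. With (\ref{scale}), this yields
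\begin{equation}\label{rem}
G(\eps)-\sum_{j\le k}g_j\eps^j=O\big(\eps^s\log^C(1/\eps)\big).
\end{equation}

Now let $s\in[1,\kappa)$ be arbitrary and $k=\lfloor s\rfloor$. Choose $s<s'<s''<\min\{\kappa,k+1\}$, and let $\mathcal R$ denote the left side of (\ref{rem}). Applying (\ref{rem}) with an exponent slightly above $s''$ gives $\mathcal R=O(\eps^{s''})$. By Lemma~\ref{smooth} and $F(0)=0$, every derivative of $\mathcal R$ with respect to $\tau=\log\eps$ is bounded. Applying (\ref{LK}) on $[\tau-1,\tau]$ with $J$ large shows that each of these derivatives is $O(\eps^{s'})$. Since $\eps^i\,d^i/d\eps^i$ is a polynomial in $d/d\tau$, we obtain (\ref{expansion}). The two particular statements follow by taking $s=k$ and $s=k+1$.
\end{proof}

At a weak Black Hole the coefficients are reached after finitely many steps.

\begin{thm}\label{wbh}
Let $\Delta(\eps)$ be admissible and let $\Delta(0)$ be a weak Black Hole. There is a constant $C$ such that for all $n\ge1$ and $0<\eps\le\eps_0$,
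\begin{equation}\label{half}
0\le H_n(Z)-H(Z)\le(C\eps)^{n/2}.
\end{equation}
Thus $H_n(Z)$ has the correct coefficient $f_j$ for $n\ge2j$, and the correct coefficient $g_j$ for $n\ge2j+1$. In particular (\ref{HM}) can be read from $H_{2k+2}(Z)$. Moreover $|f_k|\le C^k$ and $|g_k|\le C^{k^2}$ for all $k\ge1$.
\end{thm}

\begin{proof}
All $2\times2$ minors of $\Delta_a(\eps)$ vanish at $0$. So $\Lambda_n\le\Lambda_1^n\le(C\eps)^{n/2}$, and Lemma~\ref{gap} gives (\ref{half}). Comparing the expansions of $H_n(Z)$ and $H(Z)$ gives the statements on coefficients.

The bound on $f_k$ holds because $F$ is analytic. For $|w|=n$, the function $v=p(w)/\eps^{d(w)}$ is analytic and bounded by $C^n$ on $|\eps|\le\eps_0$, and $v(0)\ge c^n$. So $|v/v(0)-1|\le1/2$ on a disc of radius $c_1^n$, for some constant $c_1>0$. Hence $G_n$ is analytic and bounded by $C^n$ on the disc of radius $c_1^{n+1}$. Cauchy's estimate with $n=2k+1$ gives $|g_k|\le C^{k^2}$.
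\end{proof}

\begin{rem}\label{infinite}
We have $\kappa=\infty$ if $\cN$ is finite, which is a property of the zero pattern of $\Delta(0)$ alone. By Lemma~\ref{decay}, we also have $\kappa=\infty$ if $M(w)/m(w)$ grows subexponentially in $|w|$ on $\cN$. In both cases (\ref{HM}) holds for every $k$, and $G$ is infinitely differentiable up to $0$.
\end{rem}

\begin{rem}
Condition 3 excludes the rare transition regime of Peres and Quas~\cite{pq}. For a particular family the expansion may continue past $\kappa$. The paper~\cite{hm12} also treats smoothness in the input parameters, which we do not consider.
\end{rem}

\section{Applications to Channels with Memory at High Signal-to-Noise Ratio}\label{III}

Let $V$ be a stationary irreducible Markov chain with transition probability matrix $\Pi$, and take $X=\xi(V)$ as the input. Define $\Pi_w$ from $\Pi$ and $\xi$ as above. Assume that some nonzero $\Pi_w$ has rectangular support. By irreducibility, condition 3 then holds for $\Pi$. Let $\kappa(X)$ be the critical exponent computed from the matrices $\Pi_w$.

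The channel state $U$ is a stationary Markov chain, independent of $V$, with a primitive transition probability matrix $Q$. Given the input $x$ and the state $u$, the output is $z$ with probability $W_\eps(z|x,u)$. We assume that $W_\eps$ is analytic at $0$ and that $W_0(x|x,u)=1$. The channels of~\cite{hm08,hm12} are the case where $X$ is Markov and $U$ is i.i.d.

\begin{pr}\label{channel}
The output $Z$ satisfies the conclusions of Theorem~\ref{main}, with $\kappa=\kappa(X)$ and $g_0=H(X)$.
\end{pr}

\begin{proof}
Take $Y=(V,U,Z)$, keeping the triples $(v,u,z)$ for which $W_\eps(z|\xi(v),u)$ is not identically zero. Since $\Pi$ is irreducible and $Q$ is primitive, $Y$ is irreducible for small $\eps>0$. For an input word $w$ of length $n\ge1$,
$$
T_w\big((v,u,z),(v',u',z')\big)=\Pi_w(v,v')\,Q^n(u,u')\,1_{\{z'=w_n\}},
$$
and $T_w=0$ for other words. For large $n$ the entries of $Q^n$ lie between two positive constants. Then $T_w$ has rectangular support exactly when $\Pi_w$ does, and their values of $M$ and $m$ agree up to bounded factors. So condition 3 holds and the exponents are equal.
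\end{proof}

Two applications come first. The remaining three examples show that our bounds are sharp.

\begin{exmp}[Gilbert--Elliott Channel with Markov State]
Let the channel be binary symmetric, with crossover probability $\eps$ in one state and $\lambda\eps$ in the other. Let $Q$ be any primitive $2\times2$ stochastic matrix. If $\det Q\neq0$, the nonzero matrices $T_a$ have rank at least two, so this is not a weak Black Hole.

Let $X$ be an irreducible Markov chain of order $r\ge1$, and let $V$ record its last $r$ symbols. For $|w|\ge r$, the matrix $\Pi_w$ has at most one nonzero column. So $\kappa=\infty$, and (\ref{HM}) holds for all $k$. The noise $X\oplus Z$ is the output for a constant input, so the same applies to it. Hence the mutual information rate $H(Z)-H(X\oplus Z)$ also has an expansion to all orders.
\end{exmp}

\begin{exmp}[Inputs with a Sofic Constraint]
An irreducible sofic constraint has a presentation by an irreducible labeled graph in which edges leaving a common vertex have distinct labels, and in which all paths bearing a certain allowed word $u$ end at one vertex~\cite[Section 3.3]{lm}. Let $V$ be a Markov chain on the edges that gives positive probability to every allowed transition, and let $\xi$ be the labeling. For a symbol $a$ that can follow $u$, the matrix $\Pi_{ua}$ has exactly one nonzero column. So $\kappa>1$, and for some $s>1$,
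$$
H(Z)=H(X)+f_1\eps\log\eps+g_1\eps+O(\eps^s).
$$

For the maxentropic input, $\Pi(e,e')=r(e')/(\lambda r(e))$ on allowed transitions. Here $\lambda$ is the Perron eigenvalue of the graph, and $r(e)$ is the entry of its right Perron eigenvector at the end of $e$. A starting edge and a label determine a path, so each nonzero entry of $\Pi_w$ equals $\lambda^{-|w|}r(e')/r(e)$. Thus $M/m$ is bounded and $\kappa=\infty$. The expansion therefore holds to all orders for the maxentropic input of every irreducible sofic constraint.
\end{exmp}

Below, $h$ is the binary entropy function and
$$
\psi(t)=(1+t)\log(1+t)=\sum_{j\ge1}\psi_jt^j\quad(|t|<1),
$$
where $\psi_1=1$ and $\psi_j=(-1)^j/(j(j-1))$ for $j\ge2$.

\begin{exmp}[A Term of Order $\eps^\kappa$]
Fix $0<x<y<1$, and put $\lambda=y/x$ and $q^{-1}=(1-x)^{-1}+(1-y)^{-1}$. The input is a concatenation of independent blocks. For $n\ge0$, a block is $ba^n$ with probability $qx^n$ and $ca^n$ with probability $qy^n$. This is a function of a chain with four states: $b$, $c$, and two copies of $a$ that remember the first letter of the block. The channel turns $c$ into $b$ with probability $\eps$ and makes no other errors.

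The nonrectangular words are the $a^n$. For $n\ge1$ they have $M=2(x^n+y^n)$ and $m=x^n$. So
$$
\kappa=\frac{\log(1/x)}{\log\lambda},
$$
which takes every value in $(1,\infty)$ as $x,y$ vary. The output blocks are independent, with probabilities $q(x^n+\eps y^n)$ and $q(1-\eps)y^n$. The entropy rate is their entropy divided by the mean block length $\mu$. Since $x=\lambda^{-\kappa}$,
$$
H(Z)=(\text{analytic})-\frac q\mu\sum_{n\ge0}\lambda^{-n\kappa}\psi(\eps\lambda^n).
$$

Suppose $\kappa$ is not an integer. Put $k=\lfloor\kappa\rfloor$ and $\varrho(t)=\psi(t)-\sum_{j\le k}\psi_jt^j$. The polynomial part of $\psi$ contributes a polynomial in $\eps$, because $k<\kappa$. What remains of the sum is
$$
\eps^\kappa\sum_{n\ge0}(\eps\lambda^n)^{-\kappa}\varrho(\eps\lambda^n).
$$
As $\psi^{(k+1)}$ has no zero, $\varrho$ has a fixed sign on $(0,\infty)$. It is $O(t^{k+1})$ at $0$ and $O(t^k\log t)$ at infinity. So the last sum is bounded, and the term with $\eps\lambda^n\in[1,\lambda)$ keeps it away from zero. Thus $H(Z)$ differs from an analytic function by a quantity of exact order $\eps^\kappa$. No finite combination of the functions $\eps^j$ and $\eps^j\log\eps$ approximates it within $o(\eps^\kappa)$.
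\end{exmp}

\begin{exmp}[The Block Length $2k+2$ is Optimal]
Let the input alternate between the symbol $c$ and an independent fair choice from $\{a,b\}$. The channel turns $c$ into $a$ with probability $\eps$. This is a first order Markov input to a memoryless channel, and so a weak Black Hole. Let $\Theta$ indicate the event $X_1=c$. Given $\Theta$ the outputs are independent, so
$$
H_n(Z)-H(Z)=I(\Theta;Z_{n+1}|Z_1^n).
$$

We keep only the contribution of $Z_1^n=a^n$. If $n=2k+1$, this word has probability at least $2^{-k-2}\eps^k$. Given the word, $\Theta=1$ has probability $\theta=2\eps/(1+2\eps)$. The event $Z_{n+1}=b$ has probability $1/2$ if $\Theta=1$ and $0$ otherwise. Hence
$$
H_{2k+1}(Z)-H(Z)\ge2^{-k-2}\eps^k\big(h(\theta/2)-\theta\log2\big),
$$
which is of exact order $\eps^{k+1}\log(1/\eps)$. Since $H_n(Z)$ decreases with $n$, no $n\le2k+1$ gives (\ref{HM}).

If $n=2k$, the word has probability $(\eps/2)^k$ and leaves both values of $\Theta$ equally likely. So $H_{2k}(Z)-H(Z)$ is at least a constant multiple of $\eps^k$. Thus both thresholds $2j$ and $2j+1$ in Theorem~\ref{wbh} are optimal.
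\end{exmp}

\begin{exmp}[An Erasure Channel with a Divergent Series]
Let $X$ be the Markov chain on $\{0,1,2,3\}$ with
$$
\Pi=\begin{bmatrix}0&25/29&4/29&0\\4/5&1/5&0&0\\0&0&0&1\\1/5&0&0&4/5\end{bmatrix}.
$$
A memoryless channel erases the symbols $0,1,2,3$ with probabilities $0,\eps,\eps^2,\eps$, respectively. This is again a weak Black Hole.

Between consecutive zeros the input is $1\cdots1$ or $23\cdots3$, and these stretches are independent. The output determines a stretch unless it has length $n+2\ge2$ and is wholly erased. Put $\eta=\eps/5$. The two inputs of that length occur, and are wholly erased, with probabilities
$$
\alpha_n=\tfrac4{29}\eps^2\eta^n\qquad\text{and}\qquad\alpha_nt_n,\quad t_n=4^n\eta.
$$
So the conditional entropy rate of the input is
$$
H(X|Z)=P(X_0=0)\sum_{n\ge0}\alpha_n\big(\psi(t_n)-t_n\log t_n\big).
$$
Now $H(Z)=H(X)+H(Z|X)-H(X|Z)$. Both $H(Z|X)$ and $\sum_n\alpha_nt_n\log t_n$ have the form $(\text{analytic})\log\eps+(\text{analytic})$. Therefore, for a constant $c>0$,
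$$
G(\eps)=(\text{analytic})-c\,\eps^2\sum_{n\ge0}\eta^n\psi(4^n\eta).
$$
The terms with $n>k$ in this sum total $O(\eta^{k+1})$. So the coefficient of $\eta^k$ in its asymptotic series is
$$
e_k=\sum_{j=1}^k\psi_j\,4^{j(k-j)}.
$$

Take $k=2l$ and $j=l+i$, so that $j(k-j)=l^2-i^2$. We have $l^2|\psi_{l+i}|\le2l^2/(l+i)^2\le2(1+|i|)^2$. By dominated convergence,
$$
(-1)^l\,l^2\,4^{-l^2}e_{2l}\longrightarrow\sum_{i\in\mathbb Z}(-1)^i4^{-i^2}>\frac12.
$$
Since $g_{k+2}=O(C^k)-c\,5^{-k}e_k$, we obtain
$$
\log|g_k|\sim\tfrac12k^2\log2\qquad(k\to\infty,\ k\text{ even}).
$$
Thus $\sum g_k\eps^k$ diverges for every $\eps\ne0$. The function $G$ is infinitely differentiable at $0$ but not analytic, and the exponent $k^2$ in Theorem~\ref{wbh} has the correct order. We have not decided whether the series also diverges for a constrained input to the binary symmetric channel.
\end{exmp}

\end{document}
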